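\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section} \swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Cad}{\mathcal{C}_{\rm ad}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Jump-Diffusions in Hilbert Spaces: A Short Proof]
{Jump-Diffusions in Hilbert Spaces: A Short Proof of Existence and Uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By comparing one-step increments, we give a short proof of the existence and
uniqueness theorem of Filipovi\'c, Tappe and Teichmann for mild and weak
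solutions of stochastic partial differential equations with path-dependent
coefficients, driven by a Wiener process and a compensated Poisson random
measure. The two notions of solution agree because their increments over a step
of length $\epsilon$ differ by $o(\epsilon)$ in mean square. Neither a
stochastic Fubini theorem nor a product formula is needed, and a single
contraction produces the solution for all times. For pseudo-contractive
semigroups we also replace the Sz\H{o}kefalvi-Nagy theorem by a submartingale
argument with one additional real coordinate.
\end{abstract}

\maketitle

\section{Introduction}

A semilinear stochastic partial differential equation (SPDE) arises when an
evolution equation on a Hilbert space $H$ is exposed to noise. If $A$ generates
a $C_0$-semigroup $S$ on $H$, and the noise consists of a Wiener process $W$ and
a compensated Poisson random measure $\tilde\mu$, it reads
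\begin{equation}\label{spde}
\left\{
\begin{array}{rcl}
dr_t & = & (Ar_t+\alpha(r)_t)\,dt+\sigma(r)_t\,dW_t
+\int_E\gamma(r)(t,x)\,\tilde\mu(dt,dx),\medskip\\
r|_{[0,t_0]} & = & h.
\end{array}
\right.
\end{equation}
Since $r_t$ need not lie in the domain of $A$, one either removes $A$ by
variation of constants (mild solutions) or moves it onto a test vector (weak
solutions), see \cite{DZ,PZ}. Filipovi\'c, Tappe and Teichmann
\cite[Thm.~8.8]{FTT} proved that \eqref{spde} has a unique c\`adl\`ag mild and
weak solution whenever $S$ dilates to a $C_0$-group and the coefficients, which
may depend on the whole past of $r$, are Lipschitz in mean square. They also
represented this solution through a stochastic differential equation (SDE) in a
``moving frame''.

In this article we prove their theorem, including the representation, by an
elementary argument. From probability theory we use only the basic properties of
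stochastic integrals, the It\^o isometries and Doob's inequality.

The main idea is already visible for $dr_t=Ar_t\,dt+b\,dW_t$, with $b\in H$ and a
real Brownian motion $W$. Test one step of the mild equation against
$\zeta\in\mathcal D(A^*)$:
\[
\ip{\zeta}{r_t-r_{t-\epsilon}}=\ip{S_\epsilon^*\zeta-\zeta}{r_{t-\epsilon}}
+\int_{t-\epsilon}^t\ip{S_{t-s}^*\zeta}{b}\,dW_s.
\]
The first term on the right is $\epsilon\ip{A^*\zeta}{r_t}+o(\epsilon)$. In the
second, replacing $S_{t-s}^*\zeta$ by $\zeta$ costs $O(\epsilon^{3/2})$ in
$L^2(\Omega)$. Up to $o(\epsilon)$ we have arrived at one step of the weak
equation. The noise is not differentiable, but the \emph{discrepancy} between the
two equations is, and its derivative vanishes. This leads to the following plan:
\begin{itemize}
\item identify mild and weak solutions by this expansion, which gives both
implications at once;
\item determine the integrands $(\alpha(r),\sigma(r),\gamma(r))$ as the fixed
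point of one contraction on $[t_0,\infty)$;
\item read off the solution, its path properties and the solution of the SDE
from this fixed point.
\end{itemize}

The proof in \cite{FTT} first develops an existence theory for SDEs, interval by
interval, then transfers it to \eqref{spde}, and obtains uniqueness from
Gronwall's lemma; see \cite{Tappe} for refinements of this method. The shortest
route that we can assemble from the literature has three parts. A contraction
argument solves the mild equation, as in \cite{AMR,MPR,PZ}. The dilation argument
of Hausenblas and Seidler \cite{HS1,HS2} gives the path properties; for
pseudo-contractive semigroups it rests on the Sz\H{o}kefalvi-Nagy theorem
\cite{SzNF}. Finally, mild and weak solutions are identified as in
\cite[Thm.~9.15]{PZ}, by a stochastic Fubini theorem in one direction and a
product formula for time-dependent test functions in the other. The Fubini theorem
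required here fills the appendix of \cite{FTT}, and later treatments such as
\cite{Fonseca,Gorajski} depend on such theorems as well.

Our simplification consists mainly of two proofs, which we have not found in the
literature, although the statements are known. The proof of Lemma~\ref{lem-equiv}
replaces the whole third part. The proof of Lemma~\ref{lem-doob} removes the
Sz\H{o}kefalvi-Nagy theorem from the second. The remaining devices are borrowed.
The exponential weight goes back to Bielecki \cite{Bielecki}, and when a dilation
is given, we use it as Hausenblas and Seidler do. Increments of the form
$r_t-S_\epsilon r_{t-\epsilon}$, and the principle that errors of order
$o(\epsilon)$ do not accumulate, are familiar from the work of Gubinelli and
Tindel \cite{GT} on rough equations. The deterministic version of
Lemma~\ref{lem-equiv} is due to Ball \cite{Ball}, and pairing with the backward
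orbit $S_{T-t}^*\zeta$ is classical in this context.

The article is arranged as follows. Section~\ref{sec-int} fixes the notation for
stochastic integrals. In Section~\ref{sec-concepts} we show that mild and weak
solutions are the same, and in Section~\ref{sec-ex} we prove the theorem.
Section~\ref{sec-pseudo}, which is not needed for that proof, treats
pseudo-contractive semigroups without any dilation.

\section{Stochastic integration in Hilbert spaces}\label{sec-int}

In this section we collect the standard facts on which the proof rests.

\subsection{Setting and notation}
All Hilbert spaces are real and separable. We work on a filtered probability
space $(\Omega,\mathcal F,(\mathcal F_t)_{t\ge0},\mathbb P)$ with the usual
conditions. Relative to this filtration, $W$ is a $Q$-Wiener process on a Hilbert
space $V$, and $\mu$ is a homogeneous Poisson random measure on $\R_+\times E$
with compensator $dt\otimes F(dx)$, where $F$ is a $\sigma$-finite measure on a
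Blackwell space $E$. We put $\tilde\mu:=\mu-dt\otimes F(dx)$ and fix an arbitrary
$t_0\ge0$.

Let $K$ be a Hilbert space. For an interval $I$, let $\Cad(I;K)$ be the space of
adapted, mean-square continuous $K$-valued processes on $I$, and let
$\|r\|_I^2:=\sup_{t\in I}\E[\|r_t\|^2]$. Unless we speak about paths, versions of
the same process are identified.

\subsection{Integrands}
We treat the three integrals together. Consider triples $\Phi=(a,b,c)$ of
predictable processes on $[t_0,\infty)$, where $a_t$ and $c(t,x)$, $x\in E$, take
values in $K$, and $b_t$ takes values in the space $L_2^0$ of Hilbert-Schmidt
operators from $Q^{1/2}(V)$ to $K$. Let $\LL(K)$ consist of those triples for
which
\[
|\Phi|_t^2:=\E\bigg[\|a_t\|^2+\|b_t\|_{L_2^0}^2+\int_E\|c(t,x)\|^2F(dx)\bigg]
\]
is locally integrable on $[t_0,\infty)$. We identify $\Phi$ and $\Psi$ if
$|\Phi-\Psi|_t=0$ for almost all $t$, abbreviate $\LL:=\LL(H)$, and write
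\[
\int_u^t\Phi_s\,dZ_s:=\int_u^ta_s\,ds+\int_u^tb_s\,dW_s
+\int_u^t\!\int_Ec(s,x)\,\tilde\mu(ds,dx).
\]
As a process in $t$, this integral is adapted, mean-square continuous and
c\`adl\`ag, and its last two summands are martingales; see \cite[Sec.~4.2]{DZ} and
\cite{Ruediger}. The Cauchy-Schwarz inequality, Doob's inequality and the It\^o
isometries give
\begin{equation}\label{basic}
\E\bigg[\sup_{v\in[u,t]}\Big\|\int_u^v\Phi_s\,dZ_s\Big\|^2\bigg]
\le(t-u+8)\int_u^t|\Phi|_s^2\,ds.
\end{equation}

Bounded linear operators, in particular the functionals $\ip{\zeta}{\cdot}$, act
on triples componentwise and commute with the integral. For a bounded, strongly
measurable operator function $s\mapsto B_s$ we have
$|B\Phi|_s\le\|B_s\|\,|\Phi|_s$. If such functions $B^n$ are uniformly bounded and
$B_s^n\to B_s$ strongly for almost all $s$, then dominated convergence yields
\begin{equation}\label{dominated}
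\int_{t_0}^T|B^n\Phi-B\Phi|_s^2\,ds\to0,\qquad T\ge t_0.
\end{equation}

\subsection{Semigroups}
Throughout, $(S_t)_{t\ge0}$ is a $C_0$-semigroup on $H$ with generator $A$. The
norms $\|S_t\|$ are bounded on compact intervals, and $(t,y)\mapsto S_ty$ is
continuous; the same holds for $C_0$-groups. The adjoints $S_t^*$ form a
$C_0$-semigroup with generator $A^*$, see \cite[Cor.~1.10.6]{Pazy}. Hence
$\mathcal D(A^*)$ is dense and invariant under $S^*$, and
\begin{equation}\label{adjoint}
S_\epsilon^*\zeta-\zeta=\epsilon A^*\zeta+o(\epsilon)
\quad\text{as $\epsilon\downarrow0$,}\qquad\zeta\in\mathcal D(A^*).
\end{equation}
We also recall from calculus that a continuous function from an interval into a
Banach space is constant if its left derivative vanishes at every interior point.

\section{Solution concepts for stochastic partial differential equations}
\label{sec-concepts}

In this section we define mild and weak solutions and prove that they coincide.
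The semigroup is arbitrary.

Fix $h\in\Cad([0,t_0];H)$. The coefficients assign to every $r\in\Cad(\R_+;H)$ a
triple of predictable processes
\[
G(r):=(\alpha(r),\sigma(r),\gamma(r)),
\]
which does not depend on the version of $r$, and which we restrict to
$[t_0,\infty)$.

\begin{assumption}\label{ass-lip}
We have $G(0)\in\LL$, and there is a locally square-integrable function
$L:\R_+\to\R_+$ such that
\[
|G(r^1)-G(r^2)|_t\le L(t)\|r^1-r^2\|_{[0,t]}
\]
for all $t\ge t_0$ and all $r^1,r^2\in\Cad(\R_+;H)$.
\end{assumption}

This follows from Assumptions 3.4 and 3.5 of \cite{FTT}, with $L$ replaced by
$\sqrt3L$; their Assumption 3.3 will not be used. We impose
Assumption~\ref{ass-lip} from now on. It implies $G(r)\in\LL$ for all $r$, so the
integrability requirements for solutions hold automatically.

\begin{definition}\label{def-sol}
Let $r\in\Cad(\R_+;H)$ satisfy $r|_{[0,t_0]}=h$. We call $r$ a \emph{mild
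solution} of \eqref{spde} if for every $t\ge t_0$, almost surely,
\[
r_t=S_{t-t_0}h_{t_0}+\int_{t_0}^tS_{t-s}G(r)_s\,dZ_s,
\]
and a \emph{weak solution} if for every $\zeta\in\mathcal D(A^*)$ and $t\ge t_0$,
almost surely,
\[
\ip{\zeta}{r_t}=\ip{\zeta}{h_{t_0}}+\int_{t_0}^t\ip{A^*\zeta}{r_s}\,ds
+\int_{t_0}^t\ip{\zeta}{G(r)_s}\,dZ_s.
\]
\end{definition}

\begin{remark}
The integral of $\ip{A^*\zeta}{r_s}$ is a Riemann integral in $L^2(\Omega)$. It
equals the pathwise integral if $r$ is jointly measurable. If $r$ is c\`adl\`ag on
$[t_0,\infty)$, then, with c\`adl\`ag versions of the right-hand sides, the
exceptional null sets can be chosen independently of $t$. Thus we obtain the
solution concepts of \cite{FTT}.
\end{remark}

For $\Phi\in\LL$ we define a process $r^\Phi$ by $r^\Phi|_{[0,t_0]}:=h$ and
\[
r_t^\Phi:=S_{t-t_0}h_{t_0}+\int_{t_0}^tS_{t-s}\Phi_s\,dZ_s,\qquad t\ge t_0.
\]
So $r$ is a mild solution precisely when $r=r^{G(r)}$.

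\begin{lemma}\label{lem-linear}
For $\Phi,\Psi\in\LL$ we have $r^\Phi\in\Cad(\R_+;H)$ and, for $t_0\le u\le t$,
\begin{gather}
r_t^\Phi=S_{t-u}r_u^\Phi+\int_u^tS_{t-s}\Phi_s\,dZ_s,\label{flow}\\
\|r^\Phi-r^\Psi\|_{[0,t]}^2\le C(t)\int_{t_0}^t|\Phi-\Psi|_s^2\,ds,\label{lip}
\end{gather}
where $C(t):=(t-t_0+8)\sup_{v\le t-t_0}\|S_v\|^2$.
\end{lemma}

\begin{proof}
The semigroup law gives \eqref{flow}, and \eqref{basic} gives \eqref{lip}. If
$t_n\to t$, then $\mathbf 1_{\{s\le t_n\}}S_{t_n-s}\to\mathbf 1_{\{s\le t\}}S_{t-s}$
strongly for $s\ne t$. Hence $r^\Phi$ is mean-square continuous by
\eqref{dominated} and \eqref{basic}.
\end{proof}

\begin{lemma}\label{lem-equiv}
A process is a mild solution of \eqref{spde} if and only if it is a weak solution.
\end{lemma}

\begin{proof}
Let $r\in\Cad(\R_+;H)$ with $r|_{[0,t_0]}=h$, and put $\Phi:=G(r)$. The defects of
$r$ in the two equations are $m_t:=r_t-r_t^\Phi$ and
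\[
v_t^\zeta:=\ip{\zeta}{r_t-h_{t_0}}-\int_{t_0}^t\ip{A^*\zeta}{r_s}\,ds
-\int_{t_0}^t\ip{\zeta}{\Phi_s}\,dZ_s,\qquad\zeta\in\mathcal D(A^*).
\]
They are mean-square continuous and vanish at $t_0$. We claim that for every
$t>t_0$ and $\zeta\in\mathcal D(A^*)$, as $\epsilon\downarrow0$,
\begin{equation}\label{key}
v_t^\zeta-v_{t-\epsilon}^\zeta=\ip{\zeta}{m_t-S_\epsilon m_{t-\epsilon}}
+o(\epsilon)\quad\text{in $L^2(\Omega)$.}
\end{equation}
Indeed, by \eqref{flow} the remainder is exactly
\[
\ip{S_\epsilon^*\zeta-\zeta}{r_{t-\epsilon}}
-\int_{t-\epsilon}^t\ip{A^*\zeta}{r_s}\,ds
+\int_{t-\epsilon}^t\ip{S_{t-s}^*\zeta-\zeta}{\Phi_s}\,dZ_s.
\]
By \eqref{adjoint} and the mean-square continuity of $r$, the first two terms
cancel up to $o(\epsilon)$, since each equals
$\epsilon\ip{A^*\zeta}{r_t}+o(\epsilon)$. By \eqref{adjoint} and \eqref{basic}, the
third has norm $O(\epsilon)\big(\int_{t-\epsilon}^t|\Phi|_s^2\,ds\big)^{1/2}
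=o(\epsilon)$. This proves \eqref{key}.

If $m=0$, then by \eqref{key} each $v^\zeta$ has left derivative zero in
$L^2(\Omega)$, and so $v^\zeta=0$.

Conversely, suppose that all $v^\zeta$ vanish. Fix $T>t_0$ and
$\zeta\in\mathcal D(A^*)$, and consider the continuous curve
$f(t):=\ip{S_{T-t}^*\zeta}{m_t}$, $t\in[t_0,T]$, in $L^2(\Omega)$. Applying
\eqref{key} to the vector $S_{T-t}^*\zeta\in\mathcal D(A^*)$, we get
\[
f(t)-f(t-\epsilon)=\ip{S_{T-t}^*\zeta}{m_t-S_\epsilon m_{t-\epsilon}}=o(\epsilon).
\]
Thus $\ip{\zeta}{m_T}=f(T)=f(t_0)=0$ almost surely. As $\mathcal D(A^*)$ contains a
countable dense subset of $H$, it follows that $m_T=0$.
\end{proof}

\section{Existence and uniqueness of mild and weak solutions}\label{sec-ex}

In this section we prove the main theorem. We first solve for the integrands,
still for an arbitrary semigroup.

\begin{proposition}\label{prop-fix}
There is exactly one $\Phi\in\LL$ with $\Phi=G(r^\Phi)$. Up to versions, $r^\Phi$
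is the unique mild solution and the unique weak solution of \eqref{spde}.
\end{proposition}

\begin{proof}
Define $\Gamma:\LL\to\LL$ by $\Gamma\Phi:=G(r^\Phi)$. Let $\kappa$ be any locally
integrable function on $[t_0,\infty)$ with
$\kappa(t)\ge L(t)^2C(t)+|\Gamma0|_t^2$ almost everywhere, and put
\[
w(t):=\exp\Big(-2\int_{t_0}^t\kappa(s)\,ds\Big),\qquad\text{so that}\qquad
\int_s^\infty\kappa(t)w(t)\,dt\le\frac{w(s)}2.
\]
The triples with $\|\Phi\|_w^2:=\int_{t_0}^\infty|\Phi|_t^2\,w(t)\,dt<\infty$ form a
Hilbert space $\LL_w\subset\LL$, a product of three $L^2$-spaces. It contains every
$\Phi$ with $|\Phi|^2\le\kappa$ almost everywhere, in particular $\Gamma0$. By
Assumption~\ref{ass-lip}, \eqref{lip} and Tonelli's theorem,
\[
\|\Gamma\Phi-\Gamma\Psi\|_w^2
\le\int_{t_0}^\infty\kappa(t)w(t)\int_{t_0}^t|\Phi-\Psi|_s^2\,ds\,dt
\le\frac12\|\Phi-\Psi\|_w^2.
\]
So $\Gamma$ maps $\LL_w$ into itself and has a unique fixed point there. Any two
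fixed points $\Phi,\Psi\in\LL$ belong to $\LL_w$ once we add $|\Phi|^2+|\Psi|^2$ to
$\kappa$, and hence they coincide.

For the fixed point $\Phi$, the process $r^\Phi$ is a mild solution. If $r$ is any
mild solution, then $\Psi:=G(r)$ satisfies $r=r^\Psi$, whence
$\Psi=\Gamma\Psi$ and $r=r^\Phi$. Lemma~\ref{lem-equiv} transfers both statements
to weak solutions.
\end{proof}

For the path properties we need the hypothesis on the semigroup made in
\cite[Assumption~8.1]{FTT}.

\begin{assumption}\label{ass-group}
There are a Hilbert space $\cH$, a $C_0$-group $(U_t)_{t\in\R}$ on $\cH$ and
bounded operators $\ell:H\to\cH$, $\pi:\cH\to H$ with $\pi U_t\ell=S_t$ for all
$t\ge0$.
\end{assumption}

For $R\in\Cad(\R_+;\cH)$ we define $\pi U^{t_0}R\in\Cad(\R_+;H)$ by
$(\pi U^{t_0}R)_t:=\pi U_{(t-t_0)^+}R_t$. The SDE in the moving frame asks for
$R\in\Cad(\R_+;\cH)$ with $R|_{[0,t_0]}=\ell h$ and
\begin{equation}\label{sde}
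R_t=\ell h_{t_0}+\int_{t_0}^tU_{t_0-s}\,\ell\,G(\pi U^{t_0}R)_s\,dZ_s,
\qquad t\ge t_0.
\end{equation}
We can now state and prove \cite[Thm.~8.8]{FTT}.

\begin{theorem}\label{thm-main}
Let Assumptions~\ref{ass-lip} and \ref{ass-group} hold. For every $t_0\ge0$ and
$h\in\Cad([0,t_0];H)$, equation \eqref{spde} has a mild and weak solution $r$ with
c\`adl\`ag paths on $[t_0,\infty)$, and
\begin{equation}\label{sup}
\E\bigg[\sup_{t\in[t_0,T]}\|r_t\|^2\bigg]<\infty\qquad\text{for all $T\ge t_0$.}
\end{equation}
Every mild or weak solution that is c\`adl\`ag on $[t_0,\infty)$ is
indistinguishable from $r$ there. Moreover, \eqref{sde} has a solution $R$ which is
c\`adl\`ag on $[t_0,\infty)$ and unique in the same sense, and $r=\pi U^{t_0}R$.
\end{theorem}

\begin{proof}
For $\Psi\in\LL$ define $R^\Psi\in\Cad(\R_+;\cH)$ by $R^\Psi|_{[0,t_0]}:=\ell h$ and
\[
R_t^\Psi:=\ell h_{t_0}+\int_{t_0}^tU_{t_0-s}\,\ell\,\Psi_s\,dZ_s,\qquad t\ge t_0.
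\]
Since $\pi\ell={\rm Id}$ and $\pi U_{t-t_0}U_{t_0-s}\ell=S_{t-s}$ for $s\le t$, we
have
\begin{equation}\label{frame}
\pi U^{t_0}R^\Psi=r^\Psi.
\end{equation}
Let $\Phi$ be the fixed point from Proposition~\ref{prop-fix}, and put
$R:=R^\Phi$ and $r:=\pi U^{t_0}R$. By \eqref{frame}, $r$ is a version of $r^\Phi$.
Thus it is a mild and weak solution, and $G(r)=\Phi$, which says that $R$ solves
\eqref{sde}. The process $R$ is c\`adl\`ag on $[t_0,\infty)$ and satisfies
\eqref{sup} by \eqref{basic}. Both properties pass to $r$, because
$(t,y)\mapsto U_ty$ is continuous and $\|U_t\|$ is locally bounded.

Any mild or weak solution is a version of $r$ by Proposition~\ref{prop-fix}. If
$R'$ solves \eqref{sde}, then $R'=R^\Psi$ with $\Psi:=G(\pi U^{t_0}R')$. By
\eqref{frame} we get $\Psi=G(r^\Psi)$, so $\Psi=\Phi$ and $R'$ is a version of $R$.
Finally, two c\`adl\`ag versions of a process are indistinguishable.
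\end{proof}

\begin{remark}
The dilation has served only for the path properties and the representation. Some
hypothesis on $S$ is unavoidable for the former. Veraar and van Winden
\cite[Thm.~1.1]{VvW} constructed an analytic semigroup on a Hilbert space and a
predictable $g\in L^\infty(\Omega;L^2([0,1];H))$ whose stochastic convolution with
respect to a real Brownian motion has no version with bounded paths. The
coefficients $G(r):=(0,g\mathbf 1_{[0,1]},0)$ satisfy Assumption~\ref{ass-lip} with
$L=0$.
\end{remark}

\section{Equations with pseudo-contractive semigroups}\label{sec-pseudo}

The semigroup is called \emph{pseudo-contractive} if $\|S_t\|\le e^{\omega t}$ for
some $\omega\in\R$ and all $t\ge0$. In \cite{FTT} this case is brought under
Assumption~\ref{ass-group} by the Sz\H{o}kefalvi-Nagy theorem. In this section we
obtain the conclusions about \eqref{spde} directly. One real coordinate, which
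records the norm lost in each step, can do the work of the dilation space.

\begin{lemma}\label{lem-doob}
Let $B$ be a linear operator on $H$ with $\|B\|\le1$, and let $d_1,\dots,d_N$ be
square-integrable $H$-valued martingale differences for a filtration
$(\mathcal G_k)_{k=0}^N$. If $y_0:=0$ and $y_k:=By_{k-1}+d_k$, then
\[
\E\Big[\max_{k\le N}\|y_k\|^2\Big]\le4\sum_{k=1}^N\E[\|d_k\|^2].
\]
\end{lemma}

\begin{proof}
Put $q_k:=\sum_{j<k}(\|y_j\|^2-\|By_j\|^2)\ge0$ and
$z_k:=(y_k,\sqrt{q_k})\in H\times\R$. As $q_k$ is $\mathcal G_{k-1}$-measurable, we
have $\E[z_k\,|\,\mathcal G_{k-1}]=(By_{k-1},\sqrt{q_k})$, and this vector has norm
$\|z_{k-1}\|$. Hence $\|z_k\|$ is a submartingale by Jensen's inequality, and
$\E[\|z_k\|^2]=\E[\|z_{k-1}\|^2]+\E[\|d_k\|^2]$ by orthogonality. Since $z_0=0$ and
$\|y_k\|\le\|z_k\|$, Doob's inequality for $\|z_k\|$ finishes the proof.
\end{proof}

\begin{theorem}\label{thm-pseudo}
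Let Assumption~\ref{ass-lip} hold and let $S$ be pseudo-contractive. Then the unique
mild and weak solution of \eqref{spde} has a version with c\`adl\`ag paths on
$[t_0,\infty)$, and this version satisfies \eqref{sup}.
\end{theorem}

\begin{proof}
Let $\Phi=(a,b,c)\in\LL$ and $T>t_0$. By Proposition~\ref{prop-fix} it suffices to
show that $X_t^\Phi:=\int_{t_0}^tS_{t-s}\Phi_s\,dZ_s$ has a c\`adl\`ag version on
$[t_0,T]$ with square-integrable supremum. Replacing $S_t$ by $e^{-\omega t}S_t$ and
$\Phi_s$ by $e^{-\omega s}\Phi_s$ multiplies $X_t^\Phi$ by $e^{-\omega t}$, so we may
assume $\|S_t\|\le1$. The drift part then has continuous paths bounded by
$\int_{t_0}^T\|a_s\|\,ds\in L^2(\Omega)$, so we may also assume $a=0$.

For $n\in\mathbb N$ let $\delta:=2^{-n}(T-t_0)$ and $t_k:=t_0+k\delta$,
$0\le k\le2^n$. Let $D$ be the set of all these points, for all $n$. The semigroup
law gives
\[
X_{t_k}^\Phi=S_\delta X_{t_{k-1}}^\Phi+d_k,\qquad
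d_k:=\int_{t_{k-1}}^{t_k}S_{t_k-s}\Phi_s\,dZ_s.
\]
The $d_k$ are martingale differences, and
$\E[\|d_k\|^2]\le2\int_{t_{k-1}}^{t_k}|\Phi|_s^2\,ds$ by the It\^o isometries.
Lemma~\ref{lem-doob} and monotone convergence yield, for every $\Phi\in\LL$ with
$a=0$,
\begin{equation}\label{max}
\E\bigg[\sup_{t\in D}\|X_t^\Phi\|^2\bigg]\le8\int_{t_0}^T|\Phi|_s^2\,ds.
\end{equation}

Now put $\Phi_s^n:=S_{s-t_k}\Phi_s$ for $s\in(t_k,t_{k+1}]$. Then
\[
X_t^{\Phi^n}=\sum_{k=0}^{2^n-1}S_{(t-t_k)^+}
\int_{t_k\wedge t}^{t_{k+1}\wedge t}\Phi_s\,dZ_s,\qquad t\in[t_0,T],
\]
and the right-hand side is c\`adl\`ag. By \eqref{dominated} we have
$\int_{t_0}^T|\Phi^n-\Phi|_s^2\,ds\to0$. For c\`adl\`ag processes the suprema over
$D$ and over $[t_0,T]$ agree. Hence \eqref{max}, applied to $\Phi^n-\Phi^{n'}$,
shows that a subsequence of $(X^{\Phi^n})$ converges almost surely, uniformly on
$[t_0,T]$. The limit is c\`adl\`ag, it is a version of $X^\Phi$ by \eqref{lip}, and
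its supremum is square-integrable by \eqref{max}.
\end{proof}

\begin{remark}
Maximal inequalities and c\`adl\`ag versions for stochastic convolutions with
contraction semigroups, as well as the approach by time discretization, are due to
Kotelenez \cite{Kot82,Kot84}; see also \cite[Chap.~9]{PZ}. Inequalities like that of
Lemma~\ref{lem-doob} have been derived from a discrete dilation, see
\cite[Sec.~6]{EV}, and from inequalities of Pinelis type, see \cite{NV}. Our proof
is a scalar remnant of the dilation argument: if the recursion for $y_k$ is run
with the minimal isometric dilation of $B$, then $q_k$ is the squared norm of the
component orthogonal to $H$.
\end{remark}

\end{document}
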